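\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Loc}{\operatorname{\mathsf{Loc}}}
\newcommand{\Thick}{\operatorname{\mathsf{Thick}}}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}}
\newcommand{\StMod}{\operatorname{\mathsf{StMod}}}
\newcommand{\stmod}{\operatorname{\mathsf{stmod}}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
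\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcV}{\mathcal V}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\sfK}{\mathsf K}
\newcommand{\sfL}{\mathsf L}
\newcommand{\Db}{\mathsf D^{\mathsf b}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\one}{\mathbf 1}
\newcommand{\gam}{\varGamma}
\newcommand{\La}{\Lambda}

\title[Reduction to the diagonal]{Stratification for finite tensor categories\\ by reduction to the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classification of the localising tensor ideals in the stable category of a finite tensor category, and in particular of a finite dimensional Hopf algebra, is reduced to a condition on one bounded complex of finite dimensional bimodules. It follows that the conjectured classification of thick tensor ideals, taken over all finite tensor categories, is equivalent to the classification of localising tensor ideals, and that only Drinfeld centres need be considered. Applications concern Deligne products, Morita equivalence, reduction modulo primes, and the telescope conjecture.
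\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Benson, Iyengar, Krause, and Pevtsova \cite{BIKP} proved that the stable category of all representations of a finite group scheme is stratified by its cohomology ring. That is, its localising tensor ideals correspond to the subsets of the support variety. In the language of Hopf algebras, this settles the cocommutative case. The subject of this paper is the same problem for an arbitrary finite dimensional Hopf algebra, and more generally for a finite tensor category $\mcC$ over an algebraically closed field $k$ of any characteristic.

Three questions about $\mcC$ arise. The first is whether its cohomology is finitely generated, as conjectured by Etingof and Ostrik \cite{EO}. The second is whether cohomological support classifies the thick two-sided tensor ideals of the stable category $\stmod\mcC$, as predicted by a conjecture of Nakano, Vashaw, and Yakimov \cite{NVY}. The third is whether $\StMod\mcC$, the stable category in which objects of infinite length are allowed, is stratified.

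The third question has been regarded as a further problem. For finite groups it was answered fourteen years after the second. We prove that it is a consequence of the second question, asked for the Deligne product $\mcC\boxtimes\mcC^{\op}$.

Write $\mcC=\mod\La$ with $\La$ a finite dimensional algebra. For objects $U,U'$ of $\mcC$, the functor $U\otimes-\otimes U'$ is given by a $\La$-bimodule $B(U,U')$. Let $R$ be a finitely generated ring of cohomology classes that commute with the simple objects; see Definition~\ref{de:central}. It acts in two ways on any complex of bimodules. We say that $\mcC$ satisfies the \emph{diagonal condition} over $R$ if the $B(U,U')$ finitely build every bounded complex of finite dimensional bimodules on which the two actions agree up to nilpotence. It is enough to test this on one Koszul complex.

\begin{theorem*}[Theorem~\ref{th:main}]
The following conditions are equivalent.
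\begin{enumerate}[\quad\rm(1)]
\item $\mcC$ satisfies the diagonal condition over $R$.
\item The cohomology of $\mcC$ is finitely generated over $R$, and support over $R\otimes_kR$ classifies the thick tensor ideals of $\stmod(\mcC\boxtimes\mcC^{\op})$.
\item Each finite Deligne product of copies of $\mcC$ and $\mcC^{\op}$ is stratified by the corresponding tensor power of $R$.
\end{enumerate}
When they hold, the localising tensor ideals of $\StMod\mcC$ are in bijection with the subsets of the support variety of $\mcC$ in $\Proj R$.
\end{theorem*}

Conditions (1) and (2) involve only objects of finite length. No braiding is assumed, nor any theory of rank varieties or $\pi$-points. For the class of all finite tensor categories the outcome is as follows.

\begin{theorem*}[Theorem~\ref{th:conjectures}]
Every finite tensor category is stratified by its categorical centre if and only if every Drinfeld centre has finitely generated cohomology and has its thick tensor ideals classified by support.
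\end{theorem*}

These results are a reduction, and they stop short of a classification for all Hopf algebras. We do not prove that the diagonal condition always holds, so we do not settle the conjectures in \cite{EO} and \cite{NVY}. Nor do we know whether $\mcC\boxtimes\mcC^{\op}$ can be replaced by $\mcC$ in condition (2).

\subsection*{A brief history}
For finite groups, the thick tensor ideals were classified by Benson, Carlson, and Rickard \cite{BCR}, and the localising ones by Benson, Iyengar, and Krause \cite{BIK11b}. For finite group schemes see \cite{FP,BIKP}. Outside the cocommutative case, thick ideals have been classified for several families of Hopf algebras, for instance in \cite{FN,NVY,NP}. The closely related tensor product property is studied in \cite{BPW}, and Vashaw \cite{Vashaw} compares the thick ideals of $\mcC$ with those of its Drinfeld centre.

The nearest precursor of the diagonal condition is proxy-smallness of the diagonal bimodule. Briggs, Iyengar, Letz, and Pollitz \cite{BILP} use that property to characterise locally complete intersection maps. Briggs, Iyengar, and Stevenson \cite{BIS} consider it for noncommutative algebras, also with a family of bimodules in place of the diagonal. Our condition asks that the family build all complexes supported on the diagonal, and not just the perfect ones.

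\subsection*{Structure of the proof}
By the local to global principle of \cite{BIK11a}, the task is to find a non-zero map from some shift of $U\otimes X\otimes U'$ to $Y$, whenever $X$ and $Y$ are supported at the same point $\fp$. Such a map amounts to a map from a shift of $B(U,U')$ to the complex of bimodules $\Hom_k(X,Y)$. The source is now compact.

Given the diagonal condition, it therefore suffices to find a non-zero map to $\Hom_k(X,Y)$ from any compact object supported on the diagonal. Theorem~\ref{th:nonvanishing} shows that there always is one. Its proof uses a Noether normalisation of $R/\fp$, a device taken from the construction of generic points in \cite{BIKP}. Here no extension of the ground field is needed.

\subsection*{Applications}
The diagonal condition is preserved by Deligne products, and it passes from the Drinfeld centre of $\mcC$ to every category Morita equivalent to $\mcC$; see Theorem~\ref{th:centre}. As it is witnessed by finitely many data, it passes from a Hopf algebra in characteristic zero to almost all of its reductions; see Proposition~\ref{pr:spreading}. It also yields the telescope conjecture for tensor ideals and a tensor product formula for arbitrary objects.

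For finite group schemes, our argument derives stratification from the classification of thick ideals, without $\pi$-cosupport or passage to closed points. Combined with work of Friedlander and Negron, it stratifies the whole Morita class of a Frobenius kernel of a semisimple group in very good characteristic; see Example~\ref{ex:doubles}.

\part{Recollections}

\section{Support via Hochschild cohomology}
\label{se:support}

Throughout, $k$ is an algebraically closed field, $\La$ is a finite dimensional self-injective $k$-algebra, and $S$ is the quotient of $\La$ by its radical. Elements, ideals, and localisations of graded rings are always homogeneous.

\subsection*{The homotopy category of injectives}
Let $\sfK(\La)$ be the homotopy category of complexes of injective $\La$-modules. The following facts are from \cite{Krause}. The category $\sfK(\La)$ is compactly generated, and taking injective resolutions identifies $\Db(\mod\La)$ with its compact objects. We make this identification. If $M$ is a bounded complex and $Y$ is in $\sfK(\La)$, then the graded space of morphisms $\Hom^*_\La(M,Y)$ is the cohomology of the complex $\Hom_\La(M,Y)$. The module $S$ is a compact generator. The acyclic complexes form a subcategory equivalent to $\StMod\La$.

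The module $S^\vee:=\Hom_{\La^{\op}}(S,\La)$ is semisimple and contains every simple module. For $X$ in $\sfK(\La)$ there is a natural isomorphism
\begin{equation}
\label{eq:tor}
H^*(S\otimes_\La X)\cong\Hom^*_\La(S^\vee,X),
\end{equation}
since the terms of $X$ are projective. Thus the left-hand side vanishes only when $X=0$.

Set $\La^e:=\La\otimes_k\La^{\op}$. Let $B$ be a bimodule that is projective on each side, and $B\to J$ an injective resolution over $\La^e$. Then
\begin{equation}
\label{eq:resolve}
B\otimes_\La X\longrightarrow J\otimes_\La X
\end{equation}
is an isomorphism in $\sfK(\La)$. Indeed, the cone $C$ of $B\to J$ is contractible as a complex of left modules. So $S\otimes_\La C$ is acyclic and bounded below, and hence is a union of bounded acyclic subcomplexes. Therefore $S\otimes_\La C\otimes_\La X$ is acyclic.

Taking $B=\La$, one obtains the usual central action of the Hochschild cohomology ring $\HH^*(\La)=\End^*_{\La^e}(J)$ on $\sfK(\La)$.

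\subsection*{Support}
A \emph{ring of operators} for $\La$ is a finitely generated commutative $k$-algebra $R$, graded in non-negative even degrees with $R^0=k$, together with a homomorphism $R\to\HH^*(\La)$. We write $\fm$ for the maximal ideal of $R$, and $\mcV(\fa)$ for the set of primes containing an ideal $\fa$.

The theory in \cite{BIK08} provides, for each $\fp$ in $\Spec R$, a localisation functor $X\mapsto X_\fp$ and a local cohomology functor $\gam_\fp$ on $\sfK(\La)$. The image $\gam_\fp\sfK(\La)$ consists of the objects $X$ for which $\Hom^*_\La(S,X)$ is $\fp$-local and $\fp$-torsion. The \emph{support} of $X$ is
\[
\supp_R X:=\{\fp\in\Spec R\mid \gam_\fp X\ne0\}.
\]
The Koszul object $\kos Xr$ is the cone of the action of $r$ on $X$. Iterating over a finite generating set of $\fa$ gives $\kos X\fa$, an object of $\Thick(X)$. We use the following facts from \cite[Section~5]{BIK08} and \cite[Sections~2 and~3]{BIK11a}.
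\begin{enumerate}[\quad\rm(S1)]
\item A power of $\fa$ annihilates $\End^*_\La(\kos X\fa)$. The object $\kos{X_\fp}\fp$ lies in $\gam_\fp\sfK(\La)$, and it is non-zero exactly when $\fp$ is in $\supp_RX$.
\item One has $\gam_\fp\sfK(\La)=\Loc(\kos{S_\fp}\fp)$.
\item The objects with support in $\mcV(\fa)$ form the subcategory $\Loc(\kos S\fa)$. A compact object belongs to it exactly when $\fa$ acts nilpotently on that object.
\item One has $\Loc(X)=\Loc(\gam_\fp X\mid\fp\in\Spec R)$ for each $X$.
\end{enumerate}
We also use \cite[Lemma~2.2]{Neeman}: a compact object in the localising subcategory generated by a set of compact objects lies in the thick subcategory they generate.

We say that \emph{cohomology is finitely generated over} $R$ if the $R$-module $\Ext^*_\La(S,S)$ is finitely generated. In this case, the support of a compact object $M$ is the closed set defined by the annihilator of $\End^*_\La(M)$; see \cite[Theorem~5.5]{BIK08}. Moreover $\kos S\fm$ is then perfect, so $\gam_\fm\sfK(\La)=\Loc(\La)$. The acyclic complexes are thus the objects supported in $\Proj R$. We call $\supp_RS\cap\Proj R$ the \emph{support variety}.

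\part{Reduction to the diagonal}

Tensor categories play no role in this part. We fix a ring of operators $R$ for $\La$. Cohomology is not assumed to be finitely generated.

\section{A non-vanishing theorem}

The algebra $\La^e$ is self-injective, with semisimple quotient $S^e:=S\otimes_kS$. Let $J$ be an injective resolution of $\La$ over $\La^e$. For $C$ in $\sfK(\La^e)$ one has $J\otimes_\La C\cong C\cong C\otimes_\La J$. Thus $R$ acts on $C$ in two ways, making $R^e:=R\otimes_kR$ a ring of operators for $\La^e$.

Let $\mu\colon R^e\to R$ be the multiplication map and $\fd$ its kernel. This ideal is generated by the elements $r\otimes1-1\otimes r$.

\begin{definition}
An object of $\Db(\mod\La^e)$ is \emph{diagonal} if $\fd$ acts nilpotently on it.
\end{definition}

The bimodule $\La$ is diagonal. By (S3), the diagonal objects form the subcategory $\Thick(\kos{S^e}\fd)$.

Given $X$ and $Y$ in $\sfK(\La)$, the terms of the complex $\Hom_k(X,Y)$ are injective bimodules. For any complex of bimodules $C$ there is an adjunction isomorphism of complexes
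\begin{equation}
\label{eq:adjunction}
\Hom_{\La^e}(C,\Hom_k(X,Y))\cong\Hom_\La(C\otimes_\La X,Y).
\end{equation}
Set $V:=H^*(S\otimes_\La X)$ and $W:=\Hom^*_\La(S,Y)$. Take for $C$ the injective resolution $(J\otimes_\La S)\otimes_k(S\otimes_\La J)$ of $S^e$. Using \eqref{eq:resolve} one gets an isomorphism
\begin{equation}
\label{eq:kunneth}
\Hom^*_{\La^e}(S^e,\Hom_k(X,Y))\cong\Hom^*_k(V,W)
\end{equation}
of $R^e$-modules. On the right, $r\otimes1$ acts through $W$ and $1\otimes r$ acts through $V$.

\begin{theorem}
\label{th:nonvanishing}
Let $\fp$ be a point of $\Spec R$, and let $X,Y$ be non-zero objects of $\gam_\fp\sfK(\La)$. There is a diagonal object $C$ such that
\[
\Hom^*_{\La^e}(C,\Hom_k(X,Y))\ne0.
\]
\end{theorem}

\begin{proof}
The objects $\kos X\fp$ and $\kos Y\fp$ are non-zero, and they lie in $\Thick(X)$ and $\Thick(Y)$ respectively. So it suffices to treat them in place of $X$ and $Y$. By (S1) and \eqref{eq:tor}, we may thus assume that $V$ and $W$ are non-zero $R_\fp$-modules annihilated by $\fp^m$, for some $m$. Write
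\[
h(-):=\Hom^*_{\La^e}(-,\Hom_k(X,Y)).
\]
For $b$ in $R^e$ and any object $C$ there is, up to shifts of grading, an exact sequence of $R^e$-modules
\begin{equation}
\label{eq:koszul}
0\longrightarrow h(C)/b\,h(C)\longrightarrow h(\kos Cb)\longrightarrow\{x\in h(C)\mid bx=0\}\longrightarrow0.
\end{equation}

Choose elements $a_1,\dots,a_n$ in $R$ that give a Noether normalisation of $R/\fp$; when $\fp=\fm$ this means $n=0$. Let $Q_i$ be the graded field of fractions of $k[a_1,\dots,a_i]$, with $Q_0=k$. No non-zero element of $k[a_1,\dots,a_n]$ is in $\fp$, so $V$ and $W$ are modules over each $Q_i$. Set
\[
b_i:=a_i\otimes1-1\otimes a_i,\qquad C_0:=S^e,\qquad C_i:=\kos{C_{i-1}}{b_i}.
\]

\medskip
\emph{Step} 1. Up to a shift, $h(C_i)\cong\Hom^*_{Q_i}(V,W)$ as $R^e$-modules.

For $i=0$ this is \eqref{eq:kunneth}. For $i\ge1$, let $P$ be the polynomial ring $Q_{i-1}[a_i]$. The standard two-term resolution of $V$ by copies of $P\otimes_{Q_{i-1}}V$ shows that the map
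\[
\Hom^*_{Q_{i-1}}(V,W)\xrightarrow{\ b_i\ }\Hom^*_{Q_{i-1}}(V,W)
\]
has kernel $\Hom^*_P(V,W)$ and cokernel $\Ext^{1,*}_P(V,W)$. The graded field of fractions of $P$ is $Q_i$. Hence the kernel is $\Hom^*_{Q_i}(V,W)$. The cokernel is zero, because a graded $Q_i$-module is injective as a graded $P$-module. The claim follows from \eqref{eq:koszul} by induction.

\medskip
\emph{Step} 2. Set $\fP:=\mu^{-1}(\fp)$. The module $h(C_n)_\fP$ is non-zero and annihilated by a power of $\fd$.

Set $N:=\Hom^*_{Q_n}(V,W)$. Since $\fp^m$ annihilates $V$ and $W$, the graded residue field of $R_\fp$ is, up to shifts, a quotient of $V$ and a submodule of $W$. Thus the submodule $\Hom^*_R(V,W)$ of $N$ is non-zero. The ring $R^e$ acts on this submodule through $\mu$, so elements outside $\fP$ act invertibly on it. Therefore $N_\fP\ne0$.

The action of $R^e$ on $N$ factors through
\[
T:=(R/\fp^m)\otimes_{k[a_1,\dots,a_n]}(R/\fp^m),
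\]
and this ring is a finitely generated module over $k[a_1,\dots,a_n]$. Hence $T_\fP$ is a localisation of a finite dimensional $Q_n$-algebra, and so it is an artinian graded local ring. Its maximal ideal is nilpotent and contains the image of $\fd$.

\medskip
\emph{Step} 3. Suppose that $h(C)_\fP$ is non-zero and annihilated by a power of $\fd$, and let $b$ be in $\fd$. Then $b$ has a non-zero kernel on $h(C)_\fP$. Localising \eqref{eq:koszul} shows that $h(\kos Cb)_\fP$ is again non-zero and annihilated by a power of $\fd$.

Starting from Step~2 and running through a generating set of $\fd$, we obtain $h(\kos{C_n}\fd)\ne0$. The object $\kos{C_n}\fd$ is diagonal, by (S1).
\end{proof}

\section{Minimal localising subcategories}

\begin{definition}
A \emph{system of bimodules} is a class $\mcB$ of finite dimensional diagonal bimodules, each projective on both sides, that contains $\La$ and is closed under $\otimes_\La$. It satisfies the \emph{diagonal condition} if
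\[
\kos{S^e}\fd\in\Thick(\mcB).
\]
Equivalently, $\Thick(\mcB)$ contains every diagonal object.
\end{definition}

Fix a system $\mcB$. A subcategory of $\sfK(\La)$ is \emph{$\mcB$-stable} if it is closed under $B\otimes_\La-$ for each $B$ in $\mcB$. The smallest $\mcB$-stable localising subcategory containing $X$ is
\[
\Loc^{\mcB}(X):=\Loc(B\otimes_\La X\mid B\in\mcB).
\]

\begin{lemma}
\label{le:stable}
Each $\gam_\fp\sfK(\La)$ is $\mcB$-stable. Thus $\supp_R(B\otimes_\La X)\subseteq\supp_RX$ for all $B$ in $\mcB$ and $X$ in $\sfK(\La)$.
\end{lemma}

\begin{proof}
In view of \eqref{eq:resolve}, the action of $R^e$ on $B$ induces one on $B\otimes_\La X$. The element $r\otimes1$ gives the canonical action of $r$ on this object. The element $1\otimes r$ gives the map obtained by applying $B\otimes_\La-$ to the action of $r$ on $X$. These two maps commute, and their difference is nilpotent since $B$ is diagonal.

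Take $X=\kos{S_\fp}\fp$. The second map is nilpotent when $r$ is in $\fp$ and invertible otherwise. Hence the same is true of the first, so $B\otimes_\La X$ is in $\gam_\fp\sfK(\La)$. The assertions now follow from (S2) and (S4).
\end{proof}

We say that $\sfK(\La)$ is \emph{stratified by $R$ relative to} $\mcB$ if no $\gam_\fp\sfK(\La)$ has a proper non-zero $\mcB$-stable localising subcategory. The next criterion is a variant of \cite[Lemma~4.1]{BIK11a}.

\begin{lemma}
\label{le:minimal}
The category $\sfK(\La)$ is stratified by $R$ relative to $\mcB$ if and only if, for each $\fp$ and all non-zero $X,Y$ in $\gam_\fp\sfK(\La)$, there is a $B$ in $\mcB$ with $\Hom^*_\La(B\otimes_\La X,Y)\ne0$.
\end{lemma}

\begin{proof}
If $\sfK(\La)$ is stratified, then $Y$ is in $\Loc^\mcB(X)$, so the condition holds. Conversely, suppose the condition holds, and let $X\ne0$ and $Z$ be objects of $\gam_\fp\sfK(\La)$. Since $\Loc^\mcB(X)$ is generated by a set, Bousfield localisation gives an exact triangle
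\[
Z'\longrightarrow Z\longrightarrow Y\longrightarrow
\]
with $Z'$ in $\Loc^\mcB(X)$ and $Y$ right orthogonal to that subcategory. By Lemma~\ref{le:stable}, the object $Y$ is in $\gam_\fp\sfK(\La)$. Hence $Y=0$, and $Z$ is in $\Loc^\mcB(X)$.
\end{proof}

\begin{theorem}
\label{th:algebras}
If $\mcB$ satisfies the diagonal condition, then $\sfK(\La)$ is stratified by $R$ relative to $\mcB$.
\end{theorem}

\begin{proof}
Let $X,Y$ be non-zero objects of $\gam_\fp\sfK(\La)$. Suppose $\Hom^*_\La(B\otimes_\La X,Y)=0$ for every $B$ in $\mcB$. By \eqref{eq:adjunction}, the functor $\Hom^*_{\La^e}(-,\Hom_k(X,Y))$ vanishes on $\mcB$. It then vanishes on $\Thick(\mcB)$, and so on every diagonal object. This contradicts Theorem~\ref{th:nonvanishing}. Now apply Lemma~\ref{le:minimal}.
\end{proof}

\begin{proposition}
\label{pr:classification}
Suppose that $\sfK(\La)$ is stratified by $R$ relative to $\mcB$.
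\begin{enumerate}[\quad\rm(1)]
\item Support induces a bijection between the $\mcB$-stable localising subcategories of $\sfK(\La)$ and the subsets of $\supp_RS$.
\item Cohomology is finitely generated over $R$.
\item Support induces a bijection between the $\mcB$-stable localising subcategories of $\StMod\La$ and the subsets of the support variety.
\item Let $M,N$ be in $\mod\La$. If $\supp_RM\subseteq\supp_RN\cup\{\fm\}$, then $M$ is in the $\mcB$-stable thick subcategory of $\stmod\La$ generated by $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{le:stable}, the objects supported in a given subset of $\supp_RS$ form a $\mcB$-stable localising subcategory, and its support is that subset. On the other hand, by (S4) and minimality, any $\mcB$-stable localising subcategory is generated by the $\gam_\fp\sfK(\La)$ with $\fp$ in its support.

(2) The subcategory $\Loc(\La)$ of $\gam_\fm\sfK(\La)$ is non-zero and $\mcB$-stable, so it contains $\kos S\fm$. Being compact, this object is then a perfect complex. As $\La$ is self-injective, $\Hom^*_\La(S,\kos S\fm)$ is finite dimensional.

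For $M$ compact and $r$ in $\fm$, the module $E:=\Hom^*_\La(S,M)$ is bounded below, and $E/rE$ embeds in a shift of $\Hom^*_\La(S,\kos Mr)$. If the latter module is finitely generated, so is $E$, by the graded Nakayama lemma. Descending induction on the generators of $\fm$ gives the result.

(3) This follows from (1), since by (2) the acyclic complexes are those supported in $\Proj R$.

(4) By (1), the module $M$ is in $\Loc^\mcB(N\oplus\La)$. By compactness, it is in the thick subcategory of $\Db(\mod\La)$ generated by $\La$ and the modules $B\otimes_\La N$. Now pass to the quotient $\stmod\La=\Db(\mod\La)/\Thick(\La)$.
\end{proof}

\part{Applications}

From now on $\mcC$ is a finite tensor category over $k$, in the sense of \cite{EGNO}. We identify $\mcC$ with $\mod\La$, where $\La$ is self-injective, and write $\sfK(\mcC)$, $\StMod\mcC$, and $\stmod\mcC$ for the associated categories. A \emph{tensor ideal} is a subcategory closed under tensoring on both sides with objects of $\mcC$.

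\section{Stratification for finite tensor categories}

The ring $H^*(\mcC):=\Ext^*_\mcC(\one,\one)$ is graded-commutative. Its \emph{categorical centre}, introduced in \cite{NVY}, is the subalgebra spanned by the classes $r$ such that
\[
r\otimes U=U\otimes r\quad\text{in $\Ext^*_\mcC(U,U)$ for every simple object $U$.}
\]
We write $C(\mcC)$ for its even part. Passing to the even part does not change the spectrum.

\begin{definition}
\label{de:central}
A \emph{central ring} for $\mcC$ is a finitely generated commutative $k$-algebra $R$, graded in non-negative even degrees with $R^0=k$, together with a homomorphism $R\to C(\mcC)$.
\end{definition}

The functor $U\otimes-\otimes U'$ is exact and preserves projectives. It is therefore given by a bimodule $B(U,U')$ that is projective on each side. The assignment $(U,U')\mapsto B(U,U')$ is exact in each variable. In particular, $U\mapsto B(U,\one)$ induces a homomorphism $H^*(\mcC)\to\HH^*(\La)$. In this way a central ring $R$ is a ring of operators, with $r$ acting on an object $X$ as $r\otimes X$.

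\begin{lemma}
The bimodules $B(U,U')$ form a system $\mcB(\mcC)$ over any central ring $R$.
\end{lemma}

\begin{proof}
The only point to check is that $B(U,U')$ is diagonal. By exactness, we may assume that $U$ is simple. The functor $B(-,U')$ sends the classes $r\otimes U$ and $U\otimes r$ to the actions on $B(U,U')$ of the elements $r\otimes1$ and $1\otimes r$ of $R^e$. These actions are therefore equal.
\end{proof}

The $\mcB(\mcC)$-stable subcategories are precisely the tensor ideals. We say that $\mcC$ satisfies the \emph{diagonal condition over} $R$ if $\mcB(\mcC)$ does. We say that $\mcC$ is \emph{stratified by} $R$ if $\sfK(\mcC)$ is stratified by $R$ relative to $\mcB(\mcC)$. Finally, \emph{support over $R$ classifies the thick tensor ideals} of $\stmod\mcC$ if the conclusion of Proposition~\ref{pr:classification}(4) holds for $\mcB(\mcC)$. When cohomology is finitely generated, this says that the thick tensor ideals correspond to the specialisation closed subsets of the support variety.

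\begin{lemma}
\label{le:change}
If $\mcC$ is stratified by some central ring $R$, then $C(\mcC)$ is finitely generated and $\mcC$ is stratified by $C(\mcC)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pr:classification}(2), the $R$-module $H^*(\mcC)$ is finitely generated, and hence so is $C(\mcC)$. If $\fq$ is a prime of $C(\mcC)$ lying over $\fp$, then $\gam_\fq\sfK(\mcC)$ is contained in $\gam_\fp\sfK(\mcC)$. So it has no proper non-zero localising tensor ideal.
\end{proof}

Let $\mcC^{\op}$ be the opposite category, with the same tensor product. Write $D=\Hom_k(-,k)$. There is an equivalence
\begin{equation}
\label{eq:square}
\mcC\boxtimes\mcC^{\op}\xrightarrow{\ \sim\ }\mod\La^e,\qquad M\boxtimes N\longmapsto M\otimes_kDN.
\end{equation}
A Hochschild class acts on $DN$ by the dual of its action on $N$. So $R$ is a central ring for $\mcC^{\op}$, and $R^e$ is one for $\mcC\boxtimes\mcC^{\op}$. The resulting action of $R^e$ on $S^e$ is the one used in Part~2. The support of a compact object $C$ is determined by the $R^e$-module $\Hom^*_{\La^e}(S^e,C)$, so \eqref{eq:square} preserves supports.

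\begin{lemma}
\label{le:ideal}
Under \eqref{eq:square}, the subcategory $\Thick(\mcB(\mcC))$ is a tensor ideal in $\Db(\mcC\boxtimes\mcC^{\op})$. It contains the perfect complexes.
\end{lemma}

\begin{proof}
Tensoring on either side with $U\boxtimes\one$ is a functor of the form $B\otimes_\La-$, with $B$ in $\mcB(\mcC)$. For such a $B$ one has
\[
D(B\otimes_\La N)\cong DN\otimes_\La B^\vee,\quad\text{where }B^\vee:=\Hom_{\La^{\op}}(B,\La).
\]
Thus tensoring on either side with $\one\boxtimes U$ is a functor of the form $-\otimes_\La B^\vee$. The functor $B^\vee\otimes_\La-$ is left adjoint to $B\otimes_\La-$, so $B^\vee$ is in $\mcB(\mcC)$ by rigidity. Every simple object of $\mcC\boxtimes\mcC^{\op}$ has the form $U\boxtimes U'$, and the first claim follows.

The second claim holds for any thick tensor ideal containing a non-zero object $M$ of a finite tensor category. Indeed, each projective $P$ is a quotient, and hence a summand, of $M^*\otimes M\otimes P$.
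\end{proof}

\begin{theorem}
\label{th:main}
Let $\mcC$ be a finite tensor category and $R$ a central ring for $\mcC$. The following conditions are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $\mcC$ satisfies the diagonal condition over $R$.
\item The cohomology of $\mcC$ is finitely generated over $R$, and support over $R^e$ classifies the thick tensor ideals of $\stmod(\mcC\boxtimes\mcC^{\op})$.
\item Each finite Deligne product of copies of $\mcC$ and $\mcC^{\op}$ is stratified by the corresponding tensor power of $R$.
\end{enumerate}
When they hold, support induces a bijection between the localising tensor ideals of $\StMod\mcC$ and the subsets of the support variety.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(3) The bimodules attached to $\mcC^{\op}$ are the $B^\vee$ with $B$ in $\mcB(\mcC)$. By rigidity they make up the class $\mcB(\mcC)$ again. So $\mcC^{\op}$ satisfies the diagonal condition.

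Next suppose that $\mcC_i$ satisfies the diagonal condition over $R_i$, for $i=1,2$. The Koszul object to be tested for $\mcC_1\boxtimes\mcC_2$ over $R_1\otimes_kR_2$ is
\[
(\kos{S_1^e}{\fd_1})\otimes_k(\kos{S_2^e}{\fd_2}).
\]
It lies in the thick subcategory generated by the bimodules $B_1\otimes_kB_2$ with $B_i$ in $\mcB(\mcC_i)$, and these belong to $\mcB(\mcC_1\boxtimes\mcC_2)$. Thus the diagonal condition is preserved by Deligne products. Now apply Theorem~\ref{th:algebras}.

(3)$\Rightarrow$(2) Apply Proposition~\ref{pr:classification}(2) to $\mcC$, and Proposition~\ref{pr:classification}(4) to $\mcC\boxtimes\mcC^{\op}$.

(2)$\Rightarrow$(1) By the K\"unneth formula, the cohomology of $\La^e$ is finitely generated over $R^e$. Let $\fa$ be the kernel of $R\to\HH^*(\La)$. The annihilator of $\End^*_{\La^e}(\La)$ in $R^e$ is $\mu^{-1}(\fa)=\fd+\fa\otimes_kR$. The ideal $\fa\otimes_kR$ acts as zero on every object. Therefore
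\[
\supp_{R^e}(\kos{S^e}\fd)\subseteq\mcV(\mu^{-1}(\fa))=\supp_{R^e}\La.
\]
Modulo perfect complexes, $\kos{S^e}\fd$ is isomorphic to a bimodule, which has the same support in $\Proj R^e$. By hypothesis, this bimodule lies in the thick tensor ideal of $\stmod\La^e$ generated by $\La$. Hence $\kos{S^e}\fd$ lies in the thick tensor ideal of $\Db(\mod\La^e)$ generated by $\La$ and the perfect complexes. By Lemma~\ref{le:ideal}, it lies in $\Thick(\mcB(\mcC))$.

The last assertion is Proposition~\ref{pr:classification}(3).
\end{proof}

\begin{example}
Let $G$ be a finite group scheme, $\mcC=\mod G$, and $R$ the even part of $H^*(G,k)$. Cohomology is finitely generated by \cite{FS}, and $\mcC\boxtimes\mcC^{\op}$ is equivalent to $\mod(G\times G)$. The thick tensor ideals of $\stmod(G\times G)$ are classified in \cite[Theorem~6.3]{FP}. As explained in \cite{BIKP}, that proof is completed by the detection theorem established there, which does not use stratification. Theorem~\ref{th:main} thus recovers the stratification of $\StMod G$.
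\end{example}

\section{Drinfeld centres}

The Drinfeld centre $\mcZ:=\mcZ(\mcC)$ is a finite braided tensor category, and it depends only on the Morita class of $\mcC$. The forgetful functor $F\colon\mcZ\to\mcC$ preserves projectives. Its right adjoint $I$ is therefore exact, and it too preserves projectives, since these are the injectives. For these facts see \cite{EGNO,EO}. Hence $F$ and $I$ induce an adjoint pair of exact functors between $\sfK(\mcZ)$ and $\sfK(\mcC)$.

By naturality of the half-braidings, a class in the image of $H^*(\mcZ)\to H^*(\mcC)$ commutes with every object. So a central ring for $\mcZ$ is also one for $\mcC$.

The comonad $FI$ is given by the end $FI(X)=\int_UU\otimes X\otimes U^*$; see \cite{Shimizu}. This is the value on $X$ of the two-sided action of one object of the Deligne product of $\mcC$ with its monoidal opposite, namely $\int_UU\boxtimes U^*$. A composition series of that object filters $FI$ by functors of the form $U\otimes-\otimes U'$. Consequently
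\begin{equation}
\label{eq:comonad}
FI(X)\in\Loc^{\mcB(\mcC)}(X)\quad\text{for each $X$ in $\sfK(\mcC)$.}
\end{equation}

\begin{theorem}
\label{th:centre}
Let $R$ be a central ring for $\mcZ(\mcC)$.
\begin{enumerate}[\quad\rm(1)]
\item If $\mcZ(\mcC)$ is stratified by $R$, then so is each finite tensor category Morita equivalent to $\mcC$.
\item If $\mcZ(\mcC)$ satisfies the diagonal condition over $R$, then so does each finite tensor category Morita equivalent to $\mcC$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to treat $\mcC$ itself.

(1) We verify the criterion in Lemma~\ref{le:minimal}. Let $X,Y$ be non-zero objects of $\gam_\fp\sfK(\mcC)$. By rigidity, we are free to tensor $X$ and $Y$ with objects of $\mcC$. So we may assume that $\Hom^*(\one,X)$ and $\Hom^*(\one,Y)$ are non-zero.

The adjunction isomorphism $\Hom^*(Z,IX)\cong\Hom^*(FZ,X)$ is $R$-linear for each $Z$ in $\mcZ$. Hence $IX$ is a non-zero object of $\gam_\fp\sfK(\mcZ)$, and likewise so is $IY$. Since $\mcZ$ is braided and stratified, there is a $Z$ in $\mcZ$ with
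\[
0\ne\Hom^*(Z\otimes IX,IY)\cong\Hom^*(FZ\otimes FI(X),Y).
\]
By \eqref{eq:comonad}, the object $Y$ is not right orthogonal to $\Loc^{\mcB(\mcC)}(X)$, as required.

(2) By Theorem~\ref{th:main}, the category $\mcZ\boxtimes\mcZ^{\op}$ is stratified by $R^e$. It is the centre of $\mcC\boxtimes\mcC^{\op}$. By (1), both $\mcC\boxtimes\mcC^{\op}$ and $\mcC$ are stratified. Proposition~\ref{pr:classification} then gives condition (2) of Theorem~\ref{th:main} for $\mcC$.
\end{proof}

\begin{theorem}
\label{th:conjectures}
The following statements are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item For each finite tensor category $\mcC$ over $k$, the algebra $C(\mcC)$ is finitely generated and $\mcC$ is stratified by it.
\item For each finite tensor category $\mcC$ over $k$, the algebra $C(\mcC)$ is finitely generated, cohomology is finitely generated over it, and support over it classifies the thick tensor ideals of $\stmod\mcC$.
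\item The assertion in {\rm(2)} holds for each Drinfeld centre.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{pr:classification} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear.

Assume (3). Set $\mcZ:=\mcZ(\mcC)$ and $R:=C(\mcZ)$; this is the even part of $H^*(\mcZ)$. Duality and the braiding give a tensor equivalence $\mcZ^{\op}\simeq\mcZ$. So $\mcZ\boxtimes\mcZ^{\op}$ is equivalent to the centre of $\mcC\boxtimes\mcC$. Its even cohomology ring is finite over $R^e$ and has the same spectrum, as it is generated over $R^e$ by products of two classes of odd degree. Such a product has square zero unless $k$ has characteristic two, in which case its square lies in $R^e$.

Thus $\mcZ$ satisfies condition (2) of Theorem~\ref{th:main}, and so it is stratified by $R$. Theorem~\ref{th:centre} and Lemma~\ref{le:change} now give (1).
\end{proof}

\begin{example}
\label{ex:doubles}
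Let $G$ be a Frobenius kernel of a smooth algebraic group that admits a quasi-logarithm in the sense of \cite{FN}. Semisimple groups in very good characteristic and their Borel subgroups are examples. Set $\mcZ:=\mcZ(\mod G)$. Its cohomology is finitely generated \cite{Negron}, and Friedlander and Negron \cite{FN} prove that support classifies the thick tensor ideals of $\stmod\mcZ$.

Their theorem applies also to $G\times G$, and $\mcZ(\mod(G\times G))$ is equivalent to $\mcZ\boxtimes\mcZ^{\op}$. Hence $\mcZ$ satisfies the diagonal condition. So does every finite tensor category $\mcC$ Morita equivalent to $\mod G$, by Theorem~\ref{th:centre}. For each such $\mcC$, the localising tensor ideals of $\StMod\mcC$ correspond to the subsets of $\Proj C(\mcC)$. The thick tensor ideals of $\stmod\mcC$ correspond to its specialisation closed subsets.
\end{example}

\section{Further consequences}

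\subsection*{Reduction modulo primes}
Stratification concerns all modules, so it is not evident from its definition that it spreads out in families. The diagonal condition does.

\begin{proposition}
\label{pr:spreading}
Let $\mcO$ be a noetherian domain, $K$ an algebraic closure of its field of fractions, and $H$ a Hopf algebra over $\mcO$ that is free of finite rank. Suppose that $\mod H_K$ satisfies the diagonal condition over some central ring. Then there is a non-zero $f$ in $\mcO$ with the following property. For each homomorphism $\mcO[1/f]\to k$ to an algebraically closed field, $\mod H_k$ satisfies the diagonal condition over some central ring. In particular, $\mod H_k$ has finitely generated cohomology and is stratified by its categorical centre.
\end{proposition}

\begin{proof}
We may take the central ring to be a polynomial ring, on classes $r_1,\dots,r_n$. Let $U_1,\dots,U_s$ be the simple $H_K$-modules. The hypothesis is expressed by the following finite list of data:
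\begin{enumerate}[\quad\rm(i)]
\item a surjection $H_K\to\prod_j\End_K(U_j)$ with nilpotent kernel;
\item the classes $r_i$, and the equations $r_i\otimes U_j=U_j\otimes r_i$;
\item finitely many exact triangles and retractions in $\Db(\mod H_K^e)$ that build $\kos{S^e}\fd$ from the bimodules $B(U_j,U_l)$.
\end{enumerate}
Lattices have resolutions by finitely generated projective modules. So morphisms in the derived category between bounded complexes of lattices commute with filtered colimits of base rings. All the data above are therefore defined, using lattices, over a finitely generated $\mcO$-subalgebra $\mcO'$ of $K$.

Base change along any homomorphism $\mcO'\to k$ gives data of the same kind for $H_k$. Finally, there is a non-zero $f$ in $\mcO$ such that every homomorphism from $\mcO[1/f]$ to an algebraically closed field extends to $\mcO'$. The last assertion follows from Theorem~\ref{th:main} and Lemma~\ref{le:change}.
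\end{proof}

\subsection*{Tensor products and the telescope conjecture}
The tensor product of complexes makes $\sfK(\mcC)$ a monoidal category. A localising subcategory $\sfL$ is \emph{smashing} if its right orthogonal $\sfL^\perp$ is closed under coproducts. The arguments below follow those for finite groups in \cite{BIK11b}.

\begin{corollary}
Suppose that $\mcC$ satisfies the conditions of Theorem~\ref{th:main}.
\begin{enumerate}[\quad\rm(1)]
\item For all $X,Y$ in $\sfK(\mcC)$ one has
\[
\supp_R(X\otimes S\otimes Y)=\supp_RX\cap\supp_RY.
\]
If $\mcC$ is braided, the factor $S$ can be omitted.
\item Each smashing localising tensor ideal of $\sfK(\mcC)$ or of $\StMod\mcC$ is generated by compact objects.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Since $S$ generates $\sfK(\mcC)$, a localising tensor ideal is closed under tensoring with arbitrary objects. This gives the inclusion from left to right.

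Suppose that $\fp$ is in $\supp_RX$ but not in the left-hand side. The objects $X'$ for which $\fp$ is not in $\supp_R(X'\otimes S\otimes Y)$ form a localising tensor ideal. It contains $X$, and so by stratification it contains $\kos{\one_\fp}\fp$. As $\one$ is a summand of $S$, the point $\fp$ is not in the support of
\[
(\kos{\one_\fp}\fp)\otimes Y\cong\kos{Y_\fp}\fp.
\]
By (S1), it is not in $\supp_RY$. When $\mcC$ is braided, $X\otimes S\otimes Y$ and $X\otimes Y$ generate the same localising tensor ideal.

(2) Let $\sfL$ be a smashing tensor ideal of $\sfK(\mcC)$. By rigidity, $\sfL^\perp$ is also a localising tensor ideal. Let $\fq$ be a point of $\supp_RS$ outside the support of $\sfL$. The localisation triangle for $S$ shows that $\fq$ is in the support of $\sfL^\perp$. Hence $\sfL^\perp$ contains $\gam_\fq\sfK(\mcC)$.

Let $E$ be the graded injective hull of $R/\fq$. By Brown representability, there is an object $T$ with
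\[
\Hom^*(-,T)\cong\Hom^*_R(\Hom^*(S,-),E).
\]
As cohomology is finitely generated, $T$ is in $\gam_\fq\sfK(\mcC)$, and so in $\sfL^\perp$. If $\fp\subseteq\fq$ and $X$ is a non-zero object of $\gam_\fp\sfK(\mcC)$, then $\Hom^*(S,X)$ is a non-zero $R_\fq$-module. Thus $\Hom^*(X,T)\ne0$, and $X$ is not in $\sfL$.

This shows that the support of $\sfL$ is specialisation closed. By (S3) and Proposition~\ref{pr:classification}(1), the ideal $\sfL$ is generated by the compact objects $\kos S\fp$, with $\fp$ in its support. For $\StMod\mcC$ the same argument applies, using only the primes in $\Proj R$.
\end{proof}

\end{document}
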